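\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand\aftersubsection{\hfill\vspace{5pt}}
\newcommand\LL{\mathcal{L}}
\newcommand\wt{\operatorname{wt}}
\newcommand\MS{\operatorname{MS}}
\newcommand\Span{\operatorname{span}}
\newcommand\Res{\operatorname{Res}}
\newcommand\br[1]{\langle #1\rangle}
\newcommand\hR{\widehat{R}}
\newcommand\hS{\widehat{S}}
\newcommand\hnu{\widehat{\nu}}

\title[Rational moments and polynomial recurrences]
{Combinatorics of rational moments and of recurrences with polynomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

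\begin{document}

\begin{abstract}
  The Kim--Stanton path formula for the moments of type $R_I$ polynomials is
  extended from powers of $x$ to every rational function whose moment is
  determined by orthogonality. The new formula is a finite sum, and it holds for
  type $R_{II}$ with no convergence assumption. The master theorem of Kim and
  Song is extended to recurrences of any order with polynomial coefficients of
  any degree, and its basis hypothesis is replaced by a necessary and sufficient
  condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Orthogonal polynomials of types $R_I$ and $R_{II}$ were introduced by Ismail and
Masson \cite{IM}, who let the last coefficient of the three-term recurrence
depend on $x$. Kim and Stanton \cite{KSt} carried the Flajolet--Viennot theory
\cite{Flajolet,Viennot} over to type $R_I$, and Kim and Song \cite{KSo} carried
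it over to type $R_{II}$. In this paper we enlarge both the class of functions
and the class of recurrences to which their main theorems apply. In each case we
find the exact condition for the linear functional to exist.

Let $P_{-1}=0$, $P_0=1$, and for $n\ge0$,
\begin{equation}\label{eq:rec}
  P_{n+1}(x)=(x-b_n)P_n(x)-(c_nx^2+a_nx+\lambda_n)P_{n-1}(x).
\end{equation}
Put
\[
  d_m(x)=\prod_{i=1}^m(c_ix^2+a_ix+\lambda_i),\qquad Q_m(x)=\frac{P_m(x)}{d_m(x)}.
\]
A linear functional $\LL$ is \emph{orthogonal} if
\begin{equation}\label{eq:orth}
  \LL(x^jQ_m)=0,\qquad 0\le j<m.
\end{equation}
For type $R_I$ one takes $c_n=0$ and $a_n\ne0$, and for type $R_{II}$ one takes
$c_n\ne0$. In both cases $P_n$ is required to be nonzero at the zeros of
$c_nx^2+a_nx+\lambda_n$.

The main theorem of Kim and Stanton \cite[Theorem~3.12]{KSt} states that, for
type $R_I$, the orthogonal functional with $\LL(1)=1$ satisfies
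\begin{equation}\label{eq:KS}
  \LL(x^nP_rQ_s)=\sum_{\pi\in\MS((0,r)\to(n,s))}\wt(\pi).
\end{equation}
The sum is over Motzkin--Schr\"oder paths. These stay on or above the $x$-axis,
and their steps $(1,1)$, $(1,0)$, $(1,-1)$, $(0,-1)$ starting at height $h$ have
weights $1$, $b_h$, $\lambda_h$, $a_h$. The master theorem of Kim and Song
\cite[Section~4]{KSo} adds a step $(-1,-1)$ of weight $c_h$, which makes the
sums infinite. It gives a functional satisfying the analogue of \eqref{eq:KS},
provided that the span of the $x^nQ_m$ has a so-called good basis.

These theorems leave two things undone. First, they give no model for moments
such as $\nu_{n,m}=\LL(x^n/d_m)$, which are the entries of the determinant
formulas for $P_n$. The lack of such a model is pointed out in
\cite[Section~3.3]{KSt}; the case $\lambda_n=0$ is due to Kamioka
\cite{Kamioka}. Second, they are restricted to three terms and to coefficients
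of degree at most two, and the master theorem gives only a sufficient condition.

\textbf{All coefficients lie in an algebraically closed field $K$. Our only
standing assumption on \eqref{eq:rec} is that $c_nx^2+a_nx+\lambda_n$ is not the
zero polynomial for $n\ge1$.}

In Section~\ref{sec:orth} we rewrite \eqref{eq:orth} as a biorthogonality
relation for a tridiagonal matrix pencil.

In Section~\ref{sec:moments} we prove our first main result,
Theorem~\ref{thm:main}. It evaluates $\LL$ on rational functions as a finite sum
over tiled paths, and \eqref{eq:KS} is its simplest case. Theorem~\ref{thm:range}
says exactly when a normalized orthogonal functional exists, and shows that the
formula reaches every value that orthogonality determines. For type $R_I$ we
obtain $\LL(x^nP_rP_s/d_m)$ for all $n,r,s,m\ge0$, and a positivity theorem for
$\nu_{n,m}$.

In Section~\ref{sec:general} we prove our second main result,
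Theorem~\ref{thm:general}. It applies to recurrences with any number of terms
and polynomial coefficients of any degree, whenever the path sums converge
absolutely. The analogue of \eqref{eq:KS} holds if and only if the zeros shared
by all but finitely many $P_n$ lie outside an explicit circle. For
\eqref{eq:rec} this shows that the hypothesis of Kim and Song cannot be removed
or weakened, and that it is equivalent to the coprimality of consecutive $P_n$.

\section{The orthogonality of type $R_I$ and $R_{II}$ polynomials}
\label{sec:orth}

In this section we derive from \eqref{eq:orth} the relations needed in
Section~\ref{sec:moments}. A linear functional on a subspace of $K(x)$ extends
to $K(x)$, so we take all functionals to be defined on $K(x)$. We call $\LL$
\emph{orthogonal up to $N$} if \eqref{eq:orth} holds for $m\le N$, and we put
\[
  \kappa(\LL)=\LL(1-c_1xQ_1).
\]
For type $R_I$ this is $\LL(1)$.

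A \emph{linear form} is a nonzero polynomial of degree at most $1$. Fix
factorizations $c_nx^2+a_nx+\lambda_n=u_nv_n$ into linear forms, and let
\[
  e_n=u_1\cdots u_n,\qquad f_n=v_1\cdots v_n,\qquad
  R_n=P_n/e_n,\qquad S_n=P_n/f_n.
\]
For type $R_I$ we always choose $u_n=1$ and $v_n=a_nx+\lambda_n$.

Let $T$ be the tridiagonal matrix, indexed by $0,1,2,\dots$, with
\[
  T_{h,h}=x-b_h,\qquad T_{h-1,h}=-u_h,\qquad T_{h,h-1}=-v_h,
\]
and write $T=xE-J$ with $E$ and $J$ constant. Regard $R=(R_n)$ as a column and
$S=(S_n)$ as a row. Then \eqref{eq:rec} says that $TR=0$ and $ST=0$. This pencil
form of the recurrence is due to Spiridonov and Zhedanov; see
\cite{Zhedanov,BDZ}.

\begin{defn}
  For linear forms $g=g_1x+g_0$ and $y=y_1x+y_0$, let
  \[
    \br{g,y}=g_1y_0-g_0y_1,\qquad T^y=y_0E+y_1J.
  \]
  Thus $T^y$ is obtained from $T$ by replacing each nonzero entry $g$ by
  $\br{g,y}$.
\end{defn}

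Note that $\br{g,1}=g_1$, $\br{g,x-\alpha}=-g(\alpha)$, and $\br{g,g}=0$. Let
$\hR=ER$ and $\hS=SE$. Since $JR=x\hR$ and $SJ=x\hS$, we have
\begin{equation}\label{eq:Ty}
  T^yR=y\hR,\qquad ST^y=y\hS.
\end{equation}

A subscript $[n]$ denotes the first $n$ entries of a vector, or the upper left
$n\times n$ corner of a matrix. By \eqref{eq:rec}, $\det T_{[n]}=P_n$, and so
$\deg P_n\le n$. For a linear form $z=z_1x+z_0$ we put
\begin{equation}\label{eq:Pz}
  P_n\br{z}:=\det T^z_{[n]}=
  \begin{cases}
    (-z_1)^nP_n(-z_0/z_1) & \mbox{if $z_1\ne0$},\\
    z_0^n\,[x^n]P_n(x) & \mbox{if $z_1=0$}.
  \end{cases}
\end{equation}

\begin{lem}\label{lem:bi}
  Suppose that $\LL$ is orthogonal up to $N\ge1$, and let $\kappa=\kappa(\LL)$.
  Then for every linear form $y$,
  \begin{align}
    \label{eq:bi1}
    \LL(R_i\hS_j)=\LL(\hR_jS_i)&=\kappa\,\delta_{i,j}, &&0\le i\le N,\ 0\le j<N,\\
    \label{eq:bi2}
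    \LL(y\hR_i\hS_j)&=\kappa\,T^y_{i,j}, &&0\le i,j<N.
  \end{align}
\end{lem}
\begin{proof}
  By \eqref{eq:Ty}, both $\hS_j$ and $x\hS_j$ are linear combinations of
  $S_{j-1},S_j,S_{j+1}$. Hence $f_{j+1}\hS_j$ and $xf_{j+1}\hS_j$ are
  polynomials of degree at most $j+1$, so the former has degree at most $j$. If
  $i>j$, then $R_i\hS_j=(f_i\hS_j)Q_i$, where $f_i\hS_j$ is a polynomial of
  degree less than $i$. Therefore $\LL(R_i\hS_j)=0$.

  Now let $i<j$. Since $T^{u_j}_{j-1,j}=0$, taking $y=u_j$ in \eqref{eq:Ty}
  shows that $\hS_j$ is a linear combination of $S_j/u_j$ and $S_{j+1}/u_j$. For
  $m\in\{j,j+1\}$ we have
  \[
    \frac{R_iS_m}{u_j}=P_i\,\frac{u_{i+1}\cdots u_m}{u_j}\,Q_m,
  \]
  and the factor in front of $Q_m$ is a polynomial of degree less than $m$. So
  $\LL(R_i\hS_j)=0$ here too. Interchanging every $u_n$ with $v_n$ transposes
  $T$ and interchanges $R$ with $S$, so also $\LL(\hR_jS_i)=0$ for $i\ne j$.

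  Put $\kappa_j=\LL(R_j\hS_j)$ and $\kappa_j'=\LL(\hR_jS_j)$. Expanding either
  $y\hR_i$ or $y\hS_j$ by \eqref{eq:Ty} gives, for $i,j<N$,
  \[
    \LL(y\hR_i\hS_j)=T^y_{i,j}\,\kappa_j=\kappa'_i\,T^y_{i,j}.
  \]
  If $j\in\{i,i+1\}$, then $T^y_{i,j}\ne0$ for $y=1$ or for $y=x$. Thus all the
  $\kappa_j$ and $\kappa'_j$ with $j<N$ are equal. Finally,
  $\hS_0=1-\br{v_1,1}u_1Q_1$ differs from $1-c_1xQ_1$ by a constant multiple of
  $Q_1$, so $\kappa_0=\kappa$.
\end{proof}

\section{Moments of rational functions}
\label{sec:moments}

In this section we give a combinatorial interpretation for
\[
  \LL\left(\frac{y_1\cdots y_n\,P_rP_s}{e_kf_\ell}\right),
\]
where from now on $y_1,\dots,y_n$ denote arbitrary linear forms, and
\begin{equation}\label{eq:range}
  0\le r\le k,\qquad 0\le s\le\ell,\qquad n=(k-r)+(\ell-s)-1\ge0.
\end{equation}
We then show that nothing more can be evaluated, and we specialize to
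$\nu_{n,m}$.

\subsection{Tiled paths}
\aftersubsection

Given the integers \eqref{eq:range}, define linear forms $z_j$ and heights $h_j$
by
\begin{align*}
  (z_0,\dots,z_n)&=(u_{r+1},u_{r+2},\dots,u_k,\ v_\ell,v_{\ell-1},\dots,v_{s+1}),\\
  (h_0,\dots,h_n)&=(r+1,r+2,\dots,k,\ \ell,\ell-1,\dots,s+1).
\end{align*}
The \emph{board} is the set of lattice points $(j,h)$ with $0\le j\le n$ and
$0\le h<h_j$.

\begin{defn}\label{def:tiled}
  A \emph{tiled path} is a pair $(\pi,\tau)$ of the following kind. The path
  $\pi$ goes from $(0,r)$ to $(n,s)$, stays in the board, and visits no point
  twice. Its allowed steps from $(j,h)$, and their weights, are
  \[
    \begin{array}{c|c|c|c|c}
      (1,1)&(1,0)&(1,-1)&(0,-1)&(0,1)\\ \hline
      -\br{u_{h+1},y_{j+1}}&\br{x-b_h,y_{j+1}}&-\br{v_h,y_{j+1}}&
      \br{v_h,z_j}&\br{u_{h+1},z_j}
    \end{array}
  \]
  The tiling $\tau$ partitions the points of the board not on $\pi$ into
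  \begin{itemize}
  \item monominos $\{(j,h)\}$, of weight $\br{x-b_h,z_j}$, and
  \item dominos $\{(j,h-1),(j,h)\}$, of weight $-\br{u_h,z_j}\br{v_h,z_j}$.
  \end{itemize}
  The weight $\wt(\pi,\tau)$ is the product of the weights of all steps and
  tiles. See Figure~\ref{fig:tiled}.
\end{defn}

\begin{figure}
  \centering
  \begin{tikzpicture}[scale=0.8]
    \foreach \j/\t/\z in {0/1/u_2,1/2/u_3,2/3/u_4,3/2/v_3,4/1/v_2}{
      \foreach \h in {0,...,\t} \fill (\j,\h) circle (2pt);
      \node at (\j,-0.7) {$\z$};}
    \foreach \h in {0,...,3} \node at (-0.8,\h) {$\h$};
    \draw[line width=1.5pt] (0,1)--(1,2)--(1,1)--(2,0)--(4,0)--(4,1);
    \foreach \j/\p/\q in {0/0/0,1/0/0,2/1/1,2/2/3,3/1/2}
      \draw[red,thick] (\j-0.25,\p-0.25) rectangle (\j+0.25,\q+0.25);
  \end{tikzpicture}
  \caption{A tiled path for $(r,k,s,\ell)=(1,4,1,3)$. The form $z_j$ is written
    below column $j$.}
  \label{fig:tiled}
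\end{figure}

\begin{thm}\label{thm:main}
  Assume \eqref{eq:range}, and let $\LL$ be orthogonal up to $\max(k,\ell)$.
  Then
  \[
    Z\cdot\LL\left(\frac{y_1\cdots y_n\,P_rP_s}{e_kf_\ell}\right)
    =\kappa(\LL)\sum_{(\pi,\tau)}\wt(\pi,\tau),
  \]
  where the sum is over all tiled paths, and
  \[
    Z=\prod_{i=r+1}^kP_i\br{u_i}\prod_{i=s+1}^\ell P_i\br{v_i}
  \]
  is the total weight of the tilings of the whole board.
\end{thm}
\begin{proof}
  We first write the sum as an entry of a matrix product. Let
  $M_j=T^{z_j}_{[h_j]}$, let $M_j^*$ be its adjugate, and let $Y_j$ be the upper
  left $h_{j-1}\times h_j$ corner of $T^{y_j}$. Since $M_j$ is tridiagonal, its
  principal minor on an interval of indices is the total weight of the tilings
  of that interval of column $j$. In particular $Z=\prod_j\det M_j$.

  The $(h,h')$-entry of $M_j^*$ is a product of three factors: the principal
  minor on the indices below $\min(h,h')$, the principal minor on the indices
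  above $\max(h,h')$, and the product of $-(M_j)_{i,i'}$ over the unit steps
  $i\to i'$ leading from $h$ to $h'$. It therefore counts the vertical run from
  $(j,h)$ to $(j,h')$ together with a tiling of the rest of the column. The
  entries of $Y_j$ are the weights of the steps from column $j-1$ to column $j$.
  Hence
  \begin{equation}\label{eq:Pi}
    \sum_{(\pi,\tau)}\wt(\pi,\tau)=\Pi_{r,s},\qquad
    \Pi=M_0^*Y_1M_1^*\cdots Y_nM_n^*,
  \end{equation}
  where $\Pi_{r,s}=0$ if $r\ge h_0$ or $s\ge h_n$.

  Let $p=k-r$. For $j<p$ we have $z_j=u_{h_j}$, so the $(h_j-1,h_j)$-entry of
  $T^{z_j}$ is zero, and \eqref{eq:Ty} gives $M_jR_{[h_j]}=z_j\hR_{[h_j]}$. For
  $1\le j<p$ we have $h_j=h_{j-1}+1$. Thus, in these respective ranges,
  \[
    M_j^*\hR_{[h_j]}=\frac{\det M_j}{z_j}R_{[h_j]},\qquad
    Y_jR_{[h_j]}=y_j\hR_{[h_{j-1}]}.
  \]
  If $k>r$, applying these two rules alternately gives
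  \begin{equation}\label{eq:left}
    M_0^*Y_1\cdots Y_{p-1}M_{p-1}^*\,\hR_{[k]}
    =\Bigl(\prod_{j<p}\det M_j\Bigr)
    \frac{y_1\cdots y_{p-1}}{u_{r+1}\cdots u_k}\,R_{[r+1]}.
  \end{equation}
  For $j\ge p$ the $(h_j,h_j-1)$-entry of $T^{z_j}$ is zero, and $h_{j-1}=h_j+1$
  for $j>p$. So if $\ell>s$, the same argument applied to rows gives
  \begin{equation}\label{eq:right}
    \hS_{[\ell]}\,M_p^*Y_{p+1}\cdots Y_nM_n^*
    =\Bigl(\prod_{j\ge p}\det M_j\Bigr)
    \frac{y_{p+1}\cdots y_n}{v_{s+1}\cdots v_\ell}\,S_{[s+1]}.
  \end{equation}
  There are three cases.
  \begin{description}
  \item[Case 1] $k>r$ and $\ell>s$. Multiply together entry $r$ of
    \eqref{eq:left}, the form $y_p$, and entry $s$ of \eqref{eq:right}, and
    apply $\LL$. The right hand sides produce the left hand side of the theorem.
    By \eqref{eq:bi2}, $\LL(y_p\hR_{[k]}\hS_{[\ell]})=\kappa(\LL)Y_p$, so the
    left hand sides produce $\kappa(\LL)\Pi_{r,s}$.
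  \item[Case 2] $\ell=s$. Then $p=n+1$, and the matrix in \eqref{eq:left} is
    $\Pi$. Multiply entry $r$ of \eqref{eq:left} by $S_s$, apply $\LL$, and use
    \eqref{eq:bi1}.
  \item[Case 3] $k=r$. Then $p=0$, and the matrix in \eqref{eq:right} is $\Pi$.
    Multiply entry $s$ of \eqref{eq:right} by $R_r$, apply $\LL$, and use
    \eqref{eq:bi1}.
  \end{description}
  In each case the theorem follows from \eqref{eq:Pi}.
\end{proof}

\begin{exam}\label{ex:KS}
  For type $R_I$ take $\ell=s$, $k=r+n+1$, and $y_1=\dots=y_n=x$. Then every
  $z_j$ is $1$. Monominos have weight $1$, dominos and steps $(0,1)$ have weight
  $0$, and $Z=1$. The other four steps have weights $1,b_h,\lambda_h,a_h$, and
  they cannot climb above the board. This is \eqref{eq:KS}.

  If instead all $\lambda_i=0$, $k=r$, and $y_1=\dots=y_n=1$, then only
  monominos and the steps $(1,0)$, $(1,-1)$, $(0,1)$ survive. Read backwards,
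  these are the Schr\"oder paths in Kamioka's formula for negative powers of $x$
  \cite[Theorem~17]{Kamioka}.
\end{exam}

\begin{remark}
  Beckermann, Derevyagin, and Zhedanov \cite[Section~2.3]{BDZ} express rational
  moments as matrix elements of operators. They assume that $E$ and $J$ are
  bounded and that the zeros of all $u_n$ and $v_n$ lie in a suitable part of
  the resolvent set. Theorem~\ref{thm:main} is a finite combinatorial
  counterpart of their formula that needs neither assumption. Reading a cofactor
  as a path with a tiling is a standard device; compare \cite{Viennot} and
  \cite[Section~5]{KSt}.
\end{remark}

\subsection{Existence, and the range of the formula}
\aftersubsection

Let $V_N$ be the space of all $p(x)/d_N(x)$, where $p(x)$ is a polynomial of
degree less than $2N$. Then $V_1\subset V_2\subset\cdots$, and we put
$V=\bigcup_NV_N$.

\begin{thm}\label{thm:range}
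  There is an orthogonal $\LL$ with $\kappa(\LL)=1$ if and only if
  \begin{equation}\label{eq:nondeg}
    P_i\br{u_i}\,P_i\br{v_i}\ne0\qquad\mbox{for all $i\ge1$}.
  \end{equation}
  In this case Theorem~\ref{thm:main} evaluates $\LL$ on a spanning set of $V$,
  while for any given $g\in K(x)\setminus V$ the value $\LL(g)$ can be chosen
  arbitrarily.
\end{thm}
\begin{proof}
  Suppose that $\LL$ exists and that \eqref{eq:nondeg} fails. Take the least $i$
  such that $P_i\br z=0$ for some $z\in\{u_i,v_i\}$. Apply
  Theorem~\ref{thm:main} with $r=s=i-1$ to the board with the single column
  $z_0=z$. Here $Z=0$ and the path is the top point, so $P_{i-1}\br z=0$. Let
  $h$ be least with $P_h\br z=P_{h+1}\br z=0$. Then $1\le h<i$ and
  $P_{h-1}\br z\ne0$. From
  \[
    P_{h+1}\br z=\br{x-b_h,z}P_h\br z-\br{u_h,z}\br{v_h,z}P_{h-1}\br z
  \]
  we see that $z$ is proportional to $u_h$ or $v_h$. So \eqref{eq:nondeg} fails
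  at $h$, contrary to the choice of $i$.

  Conversely, assume \eqref{eq:nondeg}. Put $\omega=1-c_1xQ_1\in V_1$ and
  \[
    O_N=\Span\{x^jQ_m:0\le j<m\le N\}\subseteq V_N.
  \]
  Since $Q_{m-1}=(x-b_m)Q_m-u_{m+1}v_{m+1}Q_{m+1}$, the generators with
  $m\in\{N-1,N\}$ already span $O_N$. Hence $\dim O_N\le2N-1<\dim V_N$, and some
  functional $\LL_N$ vanishes on $O_N$ but not on $V_N$.

  Apply Theorem~\ref{thm:main} to $\LL_N$ with $r=s=0$ and $k=\ell=N$. The
  functions $y_1\cdots y_{2N-1}/d_N$ span $V_N$, and $Z\ne0$. Therefore
  $\LL_N(\omega)\ne0$, that is, $\omega\notin O_N$. This holds for every $N$, so
  there is a functional $\LL$ that vanishes on $\bigcup_NO_N$ and has
  $\LL(\omega)=1$. The same choice of parameters evaluates $\LL$ on a spanning
  set of each $V_N$. Finally, the conditions on $\LL$ involve only elements of
  $V$, so they are preserved by adding a functional that vanishes on $V$.
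\end{proof}

\begin{remark}
  For types $R_I$ and $R_{II}$, condition \eqref{eq:nondeg} is the hypothesis of
  Ismail and Masson, and its sufficiency is theirs \cite[Theorems~2.1 and
  3.5]{IM}. For type $R_I$ the space $V$ is spanned by the $x^n/d_m$, so it is
  the whole space studied in \cite{KSt}. For type $R_{II}$ the domain of the
  Ismail--Masson functional lies in $K\oplus V$, and $\LL(1)$ is a free
  parameter. Theorem~\ref{thm:main} thus gives all its other moments, whether or
  not the path sums of \cite{KSo} converge.
\end{remark}

\subsection{Type $R_I$ moments and positivity}
\aftersubsection

In this subsection the $P_n$ are of type $R_I$, and $\LL$ is orthogonal with
$\LL(1)=1$. Since $P_i\br1=1$, Theorem~\ref{thm:main} and \eqref{eq:Pz} give the
following corollary.

\begin{cor}\label{cor:RI}
  Let $n,r,s\ge0$ and $m\ge s$, and choose $k\ge r$ with $k+m-r-s>n$. Then
  \[
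    \LL\left(\frac{x^nP_rP_s}{d_m}\right)
    =\frac{\sum_{(\pi,\tau)}\wt(\pi,\tau)}
    {\prod_{i=s+1}^m(-a_i)^iP_i(-\lambda_i/a_i)},
  \]
  where the sum is over the tiled paths for $(r,k,s,m)$, with $y_j=x$ for
  $j\le n$ and $y_j=1$ for $j>n$.
\end{cor}

The case $m<s$ is obtained in the same way, by taking $\ell=s$ and including
$v_{m+1},\dots,v_s$ among the $y_j$. The case $r=s=0$ is a combinatorial
interpretation for $\nu_{n,m}$.

\begin{exam}
  For $\nu_{0,2}$ take $k=0$, so that the board is $\{(0,0),(0,1),(1,0)\}$. There
  are two tiled paths. One is a horizontal step with a monomino at $(0,1)$, and
  the other passes through $(0,1)$. Thus
  \[
    \nu_{0,2}=\frac{(\lambda_2+a_2b_1)+a_1a_2}
    {(\lambda_1+a_1b_0)\,a_2^2\,P_2(-\lambda_2/a_2)}.
  \]
\end{exam}

In general the weights in Corollary~\ref{cor:RI} carry signs, and we do not
claim that this finite sum is free of cancellation. The signs do disappear when
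the quotient is expanded in suitable variables. Put
\[
  \alpha_i=-\lambda_i/a_i,\qquad \beta_i=b_i-\alpha_{i+1},\qquad
  \gamma_1=\alpha_1,\qquad\gamma_i=\alpha_i-\alpha_{i-1}\quad(i\ge2).
\]
This change of variables is invertible, and we now regard the
$a_i,\beta_i,\gamma_i$ as independent indeterminates over $\mathbb Q$. Let
\[
  \hnu_{n,m}=a_1\cdots a_m\,\nu_{n,m}
  =\LL\left(\frac{x^n}{(x-\alpha_1)\cdots(x-\alpha_m)}\right).
\]

\begin{defn}
  A \emph{staircase walk of size $m\ge1$} is a walk from $(m,0)$ to $(1,0)$ on
  the points $(i,h)$ with $0\le h<i\le m$. Points may be repeated. From $(i,h)$
  the walk may move to
  \[
    (i-1,h),\qquad(i-1,h-1),\qquad(i,h+1),\qquad(i,h-1),
  \]
  with weights $1$, $a_h$, $1$, $a_h(\alpha_i-\alpha_h)$ respectively. In
  addition, each visit to $(i,h)$ contributes a factor $1/(b_h-\alpha_i)$.
\end{defn}

\begin{thm}\label{thm:pos}
  For $m\ge1$, the expansion of $\hnu_{0,m}$ as a power series in the $\gamma_i$
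  is the total weight of the staircase walks of size $m$. For all $n,m\ge0$, the
  coefficients of $\hnu_{n,m}$ as a power series in the $\gamma_i$ are
  polynomials in the $a_i$ and $\beta_i^{\pm1}$ with nonnegative integer
  coefficients.
\end{thm}
\begin{proof}
  We have $T^{v_i}=a_i(J-\alpha_iE)$ and $T^1=E$. So Theorem~\ref{thm:main} and
  \eqref{eq:Pi}, with $r=k=s=0$ and $\ell=m$, give
  \[
    \hnu_{0,m}=\left(C_m^{-1}Y_1C_{m-1}^{-1}\cdots Y_{m-1}C_1^{-1}\right)_{0,0},
    \qquad C_i=(J-\alpha_iE)_{[i]},
  \]
  where the $Y_j$ are corners of $E$. Multiply the $(h,h')$-entry of each matrix
  by $(-1)^{h+h'}$. This does not change the $(0,0)$-entry of the product. The
  nonzero entries of $E$ become $1$ at $(h,h)$ and $a_h$ at $(h,h-1)$. The
  matrix $C_i$ becomes $D_i-B_i$, where $D_i$ is diagonal with entries
  $b_h-\alpha_i$, and $B_i$ has entries $1$ at $(h,h+1)$ and
  $a_h(\alpha_i-\alpha_h)$ at $(h,h-1)$. For $h<i$ we have
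  \begin{equation}\label{eq:gaps}
    \alpha_i-\alpha_h=\gamma_{h+1}+\dots+\gamma_i,\qquad
    b_h-\alpha_i=\beta_h-(\gamma_{h+2}+\dots+\gamma_i).
  \end{equation}
  Modulo the $\gamma$'s, the matrix $D_i$ is invertible and $D_i^{-1}B_i$ is
  nilpotent. Hence $(D_i-B_i)^{-1}=\sum_{t\ge0}(D_i^{-1}B_i)^tD_i^{-1}$ converges
  as a formal series. This proves the first statement, and by \eqref{eq:gaps}
  also the second for $n=0$.

  Next let $m=0$. The entries of $E^{-1}$ are the weights of the runs of
  vertical down steps, so \eqref{eq:KS} says that
  $\hnu_{n,0}=((E^{-1}J)^nE^{-1})_{0,0}$. Let $J_0$ have entries $\beta_h$ at
  $(h,h)$ and $1$ at $(h,h+1)$. Comparing entries shows that
  $J=J_0+E\operatorname{diag}(\alpha_1,\alpha_2,\dots)$. Thus the entries of
  \[
    E^{-1}J=E^{-1}J_0+\operatorname{diag}(\alpha_1,\alpha_2,\dots)
  \]
  have nonnegative coefficients, and so does $\hnu_{n,0}$.

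  The remaining cases follow by induction from
  $\hnu_{n,m}=\hnu_{n-1,m-1}+\alpha_m\hnu_{n-1,m}$, which comes from
  $x=(x-\alpha_m)+\alpha_m$.
\end{proof}

\section{Recurrences of arbitrary order and degree}
\label{sec:general}

In this section we decide exactly when the analogue of \eqref{eq:KS} holds for a
general recurrence with polynomial coefficients. Here $K$ is also assumed to be
complete with respect to an absolute value. For example, we may take
$K=\mathbb C$, or any algebraically closed field with the trivial absolute value.

\subsection{Paths and persistent zeros}
\aftersubsection

Fix $q\ge1$. For $\max(0,n-q)\le j\le n$, let $w_{n,j}(x)=\sum_tw_{n,j,t}x^t$ be
a polynomial, with $w_{n,n-q}\ne0$ for $n\ge q$. Put $w_{n,j}=0$ for all other
$j$. Define $P_0=1$ and
\begin{equation}\label{eq:genrec}
  P_{n+1}=xP_n-\sum_jw_{n,j}P_j,\qquad n\ge0.
\end{equation}
The dual functions $Q_j$ now lie in $K(x)^q$. We let $Q_0,\dots,Q_{q-1}$ be the
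standard basis, put $Q_{-1}=0$, and determine $Q_{j+q}$ by
\begin{equation}\label{eq:dualrec}
  xQ_j=Q_{j-1}+\sum_{n=j}^{j+q}w_{n,j}Q_n,\qquad j\ge0.
\end{equation}
Let $W=\Span\{x^nQ_s:n,s\ge0\}$. If $q=1$, $w_{n,n}=b_n$, and
$w_{n,n-1}=c_nx^2+a_nx+\lambda_n$, these are the $P_n$ and $Q_n$ of the
introduction.

\begin{defn}
  In this section a \emph{path} lies in $\mathbb Z\times\mathbb Z_{\ge0}$. Its
  steps from height $h$ are the up step $(1,1)$, of weight $1$, and the steps
  $(1-t,j-h)$, of weight $w_{h,j,t}$, for all $j,t$ with $w_{h,j,t}\ne0$. For
  $n,r,s\ge0$, let $g_{n,r,s}$ be the total weight of the paths from $(0,r)$ to
  $(n,s)$.
\end{defn}

\textbf{So that the $g_{n,r,s}$ are defined, we assume in this section that these
sums converge absolutely.}

When the degrees of the $w_{n,j}$ are bounded, this includes the formal setting
of \cite{KSo}. Indeed, the number of paths with given ends and with $p$ steps
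other than up steps is then at most exponential in $p$. So one may multiply each
$w_{n,j}$ by a variable $\epsilon$, and work in a field containing the Laurent
series in $\epsilon$, with $|\epsilon|$ small.

Let $\overline P_n\in\mathbb R[x]$ be defined by \eqref{eq:genrec} with each
$w_{n,j,t}$ replaced by $|w_{n,j,t}|$, and let
\[
  I_N=\{\rho>0:\overline P_1(\rho)>0,\dots,\overline P_N(\rho)>0\}.
\]
Clearly $I_1\supseteq I_2\supseteq\cdots$.

\begin{defn}
  A \emph{persistent zero} is an element $\alpha\in K$ with $P_n(\alpha)=0$ for
  all large $n$. Equivalently, it is a common zero of $q+1$ consecutive $P_n$.
  It is \emph{outer} if $I_N\subseteq(0,|\alpha|)$ for some $N$, and
  \emph{inner} otherwise.
\end{defn}

\begin{thm}\label{thm:general}
  There is a linear functional $\LL$ on $W$ such that
  \begin{equation}\label{eq:master}
    \LL(x^nP_rQ_s)=g_{n,r,s}\qquad\mbox{for all $n,r,s\ge0$}
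  \end{equation}
  if and only if there is no inner persistent zero.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:general}}
\aftersubsection

We need two lemmas. The first describes all linear relations among the
$x^nQ_s$, and the second concerns paths of bounded height.

Let $H$ be the matrix with entries $H_{n,n+1}=1$ and $H_{n,j}=w_{n,j}$ for
$j\ne n+1$, and let $A=xI-H$. With $P=(P_n)$ a column and $Q=(Q_n)$ a row,
\eqref{eq:genrec} and \eqref{eq:dualrec} say that $AP=0$ and $QA=0$. Expanding
along the last row gives $\det A_{[N]}=P_N$. We call a column \emph{finite} if
it has finitely many nonzero entries. A \emph{relation} is a finite column
$\phi$ over $K[x]$ with $Q\phi=0$.

\begin{lem}\label{lem:rel}
  Every relation has the form $A\psi$, where $\psi$ is a finite column over
  $K(x)$ whose poles are persistent zeros. If $\alpha$ is a persistent zero,
  then $A\psi$ is a relation for $\psi=P(\alpha)/(x-\alpha)$.
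\end{lem}
\begin{proof}
  The last nonzero entry of column $j$ of $A$ is in row $j+q$. So, given a
  relation $\phi$, there is a finite $\psi$ over $K(x)$ such that $\phi-A\psi$
  is supported on rows $0,\dots,q-1$. Since $Q(\phi-A\psi)=0$ and
  $Q_0,\dots,Q_{q-1}$ are independent over $K(x)$, we get $\phi=A\psi$.

  Suppose that the largest order of a pole at $\alpha$ among the entries of
  $\psi$ is $e\ge1$. Let $\chi$ be the value of $(x-\alpha)^e\psi$ at $\alpha$.
  Then $\chi$ is finite and nonzero, and $A(\alpha)\chi=0$. By
  \eqref{eq:genrec}, $\chi=\chi_0P(\alpha)$. Hence $P(\alpha)$ is finite, which
  means that $\alpha$ is persistent.

  For the last statement, $A(\alpha)P(\alpha)=0$ shows that $A\psi$ has
  polynomial entries. It is finite, and $Q(A\psi)=(QA)\psi=0$.
\end{proof}

Let $g^{<N}_{n,r,s}$ be the part of $g_{n,r,s}$ coming from paths of height less
than $N$. For $\rho>0$, let $\mathcal A_\rho$ be the complete normed ring of
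series $\sum_{n\in\mathbb Z}\theta_nx^n$ over $K$ with
$\sum_n|\theta_n|\rho^n<\infty$.

\begin{lem}\label{lem:radius}
  For every $N\ge1$, the set $I_N$ is a nonempty interval. If $\rho\in I_N$,
  then $A_{[N]}$ is invertible over $\mathcal A_\rho$,
  \begin{equation}\label{eq:inverse}
    [x^{-n-1}]\bigl(A_{[N]}^{-1}\bigr)_{r,s}=g^{<N}_{n,r,s},
  \end{equation}
  and $P_N$ has no zero of absolute value $\rho$.
\end{lem}
\begin{proof}
  All paths in this proof have height less than $N$, and $\Delta$ denotes the
  horizontal displacement of a step or a path. Let $M(\rho)$ be the $N\times N$
  matrix whose $(h,h')$-entry is the sum of $|\wt|\,\rho^{-\Delta}$ over the
  steps from height $h$ to height $h'$. Let $\sigma(\rho)$ be its spectral
  radius.

  A nonnegative matrix $M$ has spectral radius less than $1$ if and only if all
  leading principal minors of $I-M$ are positive \cite[Chapter~6]{BP}. For
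  $M(\rho)$ these minors are $\rho^{-n}\overline P_n(\rho)$. Thus
  \begin{equation}\label{eq:equiv}
    \rho\in I_N\iff\sigma(\rho)<1\iff
    \sum_\pi|\wt(\pi)|\,\rho^{-\Delta(\pi)}<\infty,
  \end{equation}
  where the sum is over all paths starting on the line $x=0$. Each term is
  convex in $\log\rho$, so $I_N$ is an interval.

  For $\rho\in I_N$, the series $\sum_{t\ge0}x^{-t-1}H_{[N]}^t$ converges over
  $\mathcal A_\rho$ to the inverse of $A_{[N]}$. This gives \eqref{eq:inverse}
  and shows that $P_N$ is a unit of $\mathcal A_\rho$. If $|\alpha|=\rho$, then
  evaluation at $\alpha$ is a ring homomorphism $\mathcal A_\rho\to K$, so
  $P_N(\alpha)\ne0$.

  It remains to find $\rho$ with $\sigma(\rho)<1$. Since the $I_N$ decrease, we
  may assume $N>q$. Then $M(\rho)$ is irreducible, because $w_{n,n-q}\ne0$. Call
  a path \emph{closed} if it starts and ends at the same height.

  \emph{Case 1: all closed paths have $\Delta\ge0$, or all have $\Delta\le0$.}
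  Let $\rho\to\infty$ or $\rho\to0$ respectively. Then
  $\operatorname{tr}M(\rho)^t$ tends to $\tau_t$, the sum of $|\wt|$ over all
  $h<N$ and all $t$-step paths from $(0,h)$ to $(0,h)$. By Newton's identities,
  the eigenvalues of $M(\rho)$ tend to complex numbers $\zeta_1,\dots,\zeta_N$
  with $\sum_i\zeta_i^t=\tau_t$. Our convergence assumption gives
  $\sum_t\tau_t<\infty$, so $\sum_i(1-\zeta_iz)^{-1}=\sum_t\tau_tz^t$ is bounded
  for $|z|<1$. Hence every $|\zeta_i|<1$, and eventually $\sigma(\rho)<1$.

  \emph{Case 2: closed paths with $\Delta>0$ and with $\Delta<0$ both exist.} A
  closed path $\pi$ with $t$ steps gives
  $\sigma(\rho)^t\ge|\wt(\pi)|\rho^{-\Delta(\pi)}$. So $\sigma(\rho)\to\infty$
  at both ends of $(0,\infty)$, and $\sigma$ attains its minimum $\sigma_0$ at
  some $\rho_0$. Let $\xi$ and $\eta$ be positive left and right Perron
  eigenvectors of $M(\rho_0)$ with $\xi\eta=1$. The Perron root is simple, so
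  $\xi M'(\rho_0)\eta=\sigma'(\rho_0)=0$.

  Consider the random path from $(0,0)$ that takes each step from height $h$ to
  height $h'$ with probability
  $|\wt|\,\rho_0^{-\Delta}\eta_{h'}/(\sigma_0\eta_h)$. Its height is a finite
  irreducible Markov chain with stationary distribution $(\xi_h\eta_h)$. The
  stationary mean of $\Delta$ is $-\rho_0\,\xi M'(\rho_0)\eta/\sigma_0=0$. The
  displacement between two successive visits to height $0$ is integrable, and
  its mean is this stationary mean times the mean return time, which is again
  $0$. A random walk on $\mathbb Z$ whose increments have mean zero is recurrent
  \cite{CF}. Hence the expected number of visits to $(0,0)$ is infinite. This
  number equals
  \[
    \sum_{\pi:(0,0)\to(0,0)}|\wt(\pi)|\,\sigma_0^{-t(\pi)},
  \]
  where $t(\pi)$ is the number of steps. Since $g_{0,0,0}$ converges absolutely,
  $\sigma_0<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
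  Removing the first step of a path gives, for $n\ge0$,
  \[
    g_{n,r+1,s}=g_{n+1,r,s}-\sum_{j,t}w_{r,j,t}\,g_{n+t,j,s}.
  \]
  By \eqref{eq:genrec}, the numbers $\LL(x^nP_rQ_s)$ satisfy the same
  recurrence. So, as in \cite{KSo}, \eqref{eq:master} follows from its case
  $r=0$. A functional satisfying that case exists if and only if
  \[
    \Lambda(\phi):=\sum_{n,s\ge0}g_{n,0,s}\,[x^n]\phi_s
  \]
  vanishes for every relation $\phi$.

  Write a relation as $\phi=A\psi$ as in Lemma~\ref{lem:rel}. We claim that
  \begin{equation}\label{eq:res}
    \Lambda(\phi)=\sum_{\alpha\ \mathrm{inner}}\Res_{x=\alpha}\psi_0.
  \end{equation}
  Take $N$ so large that $\phi$ and $\psi$ are supported on the rows less than
  $N$, that each pole of $\psi$ is a zero of $P_N$, and that
  $I_N\subseteq(0,|\alpha|)$ for each outer pole $\alpha$. Choose $\rho\in I_N$.
  If $\alpha$ is an inner pole, then by Lemma~\ref{lem:radius} the interval
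  $I_N$ avoids $|\alpha|$. It does not lie below $|\alpha|$, so it lies above.
  Thus a pole $\alpha$ is inner if $|\alpha|<\rho$ and outer if $|\alpha|>\rho$.

  Since $P_N$ is a unit of $\mathcal A_\rho$, we may expand $\psi$ in
  $\mathcal A_\rho$, and there $\psi_{[N]}=A_{[N]}^{-1}\phi_{[N]}$. Take the
  coefficient of $x^{-1}$ in entry $0$. In the expansion of $(x-\alpha)^{-e}$,
  $e\ge1$, this coefficient is $\delta_{e,1}$ if $|\alpha|<\rho$ and $0$ if
  $|\alpha|>\rho$. By partial fractions and \eqref{eq:inverse},
  \[
    \sum_{\alpha\ \mathrm{inner}}\Res_{x=\alpha}\psi_0
    =\sum_{n,s\ge0}g^{<N}_{n,0,s}\,[x^n]\phi_s.
  \]
  Letting $N\to\infty$ proves \eqref{eq:res}.

  If there is no inner persistent zero, then $\Lambda$ vanishes on all
  relations. If $\alpha$ is one, then the relation given by
  $\psi=P(\alpha)/(x-\alpha)$ has $\Lambda(A\psi)=1$.
\end{proof}

\subsection{Special cases}
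\aftersubsection

For the natural higher order versions of types $R_{II}$ and $R_I$, the criterion
becomes purely algebraic.

\begin{cor}\label{cor:II}
  Suppose that $\deg w_{n,j}\le n-j+1$ for all $j\le n$. Then a functional
  satisfying \eqref{eq:master} exists if and only if no $q+1$ consecutive $P_n$
  have a common zero. It satisfies $\LL(x^nQ_s)=0$ for $0\le n<s$.
\end{cor}
\begin{proof}
  No step decreases the abscissa minus the height. So a path from height $r$ to
  height $s$ has $\Delta\ge s-r$, which gives the last statement. It also shows
  that $\Delta$ is bounded below in \eqref{eq:equiv}. Hence each $I_N$ is
  unbounded above, and every persistent zero is inner.
\end{proof}

\begin{remark}
  Corollary~\ref{cor:II} applies to \eqref{eq:rec}. Kim and Song call a basis of
  $W$ \emph{good} if it consists of some of the $x^nQ_m$, and the others can be
  obtained from it one at a time using \eqref{eq:dualrec} multiplied by powers
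  of $x$. Such a basis exists if and only if $P_n$ and $P_{n+1}$ are coprime for
  all $n$.

  Indeed, a good basis forces every relation to be $A\psi$ with $\psi$
  polynomial. Since $A$ is injective on finite columns, the second part of
  Lemma~\ref{lem:rel} then excludes persistent zeros. Conversely, if there are
  none, then by the first part the last nonzero entry $\phi_m$ of a nonzero
  relation has $m\ge1$ and is divisible by $w_{m,m-1}$. Hence the $x^n$ with
  $n\ge0$ and the $x^jQ_m$ with $m\ge1$, $j<\deg w_{m,m-1}$ are independent.
  They form a good basis, by \eqref{eq:dualrec} and induction on $m$ and $j$.
  Thus Corollary~\ref{cor:II} contains the master theorem of \cite{KSo} together
  with its converse.
\end{remark}

The next corollary needs no convergence assumption.

\begin{cor}\label{cor:I}
  Suppose that $\deg w_{n,j}\le n-j$ for all $j\le n$. There is a linear
  functional $\LL$ on $W$ with $\LL(Q_0)=1$ and $\LL(x^nQ_s)=0$ for $0\le n<s$
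  if and only if no $q+1$ consecutive $P_n$ have a common zero. In this case
  $\LL$ is unique and satisfies \eqref{eq:master}, where all sums are finite.
\end{cor}
\begin{proof}
  Up steps preserve the abscissa minus the height, and all other steps increase
  it. So the sums are finite, $g_{0,0,0}=1$, and Corollary~\ref{cor:II} applies
  with the trivial absolute value. It remains to show that any $\LL$ as in the
  statement satisfies $\LL(x^nQ_s)=g_{n,0,s}$. The two sides agree for $n<s$ and
  for $n=s=0$. By \eqref{eq:dualrec}, and by removing the last step of a path,
  both satisfy
  \[
    F_{n+1,s}=F_{n,s-1}+\sum_{h,t}w_{h,s,t}F_{n+t,h},\qquad F_{n,-1}=0.
  \]
  In the sum we have $(n+t)-h<(n+1)-s$. So the two sides agree everywhere, by
  induction on the difference of the two indices and then on $s$.
\end{proof}

For $q=1$ this is \eqref{eq:KS} again. For constant $w_{n,j}$ it is the known
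path model for polynomials orthogonal with respect to $q$ functionals; see
\cite{Sokal}. A different family of higher order, generalizing Laurent
biorthogonal polynomials, has been treated by Ito \cite{Ito}.

Finally, once the degree bound of Corollary~\ref{cor:II} is dropped, common
zeros need not be an obstruction.

\begin{exam}
  Let $K=\mathbb C$, $q=1$, and
  \[
    w_{0,0}=\frac{x^2}{10},\qquad w_{1,0}=\frac{10-x}{100},\qquad
    w_{n,n}=0,\quad w_{n+1,n}=\frac1{10}\quad(n\ge1).
  \]
  For each $h$, the sum of $|\wt|\,2^{h-h'}$ over all steps from height $h$ to
  any height $h'$ is less than $3/4$. So all path sums converge absolutely. We
  have
  \[
    P_1=\frac{x(10-x)}{10},\qquad P_2=\frac{(10-x)(10x^2-1)}{100}.
  \]
  Since $w_{n,n-1}$ is a nonzero constant for $n\ge2$, the only persistent zero
  is $10$. It is outer, because $I_1=(0,10)$. Hence \eqref{eq:master} holds,
  although every $P_n$ with $n\ge1$ vanishes at $10$.
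\end{exam}

\begin{thebibliography}{99}

\bibitem{BDZ}
B.~Beckermann, M.~Derevyagin, and A.~Zhedanov,
\emph{The linear pencil approach to rational interpolation},
J. Approx. Theory \textbf{162} (2010), 1322--1346.

\bibitem{BP}
A.~Berman and R.~J. Plemmons,
\emph{Nonnegative Matrices in the Mathematical Sciences},
SIAM, Philadelphia, 1994.

\bibitem{CF}
K.~L. Chung and W.~H.~J. Fuchs,
\emph{On the distribution of values of sums of random variables},
Mem. Amer. Math. Soc. \textbf{6} (1951).

\bibitem{Flajolet}
P.~Flajolet,
\emph{Combinatorial aspects of continued fractions},
Discrete Math. \textbf{32} (1980), 125--161.

\bibitem{IM}
M.~E.~H. Ismail and D.~R. Masson,
\emph{Generalized orthogonality and continued fractions},
J. Approx. Theory \textbf{83} (1995), 1--40.

\bibitem{Ito}
M.~Ito,
\emph{Generalized Schr\"oder paths arising from a combinatorial interpretation of
generalized Laurent bi-orthogonal polynomials}, arXiv:2310.09906.

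\bibitem{Kamioka}
S.~Kamioka,
\emph{A combinatorial representation with Schr\"oder paths of biorthogonality of
Laurent biorthogonal polynomials},
Electron. J. Combin. \textbf{14} (2007), R37.

\bibitem{KSo}
J.~S. Kim and M.~Song,
\emph{Combinatorics of generalized orthogonal polynomials of type $R_{II}$},
arXiv:2411.12345.

\bibitem{KSt}
J.~S. Kim and D.~Stanton,
\emph{Combinatorics of orthogonal polynomials of type $R_I$},
arXiv:2009.14475.

\bibitem{Sokal}
A.~D. Sokal,
\emph{Multiple orthogonal polynomials, $d$-orthogonal polynomials, production
matrices, and branched continued fractions}, arXiv:2204.11528.

\bibitem{Viennot}
G.~Viennot,
\emph{Une th\'eorie combinatoire des polyn\^omes orthogonaux g\'en\'eraux},
Lecture notes, UQAM, Montr\'eal, 1983.

\bibitem{Zhedanov}
A.~Zhedanov,
\emph{Biorthogonal rational functions and the generalized eigenvalue problem},
J. Approx. Theory \textbf{101} (1999), 303--329.

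\end{thebibliography}

\end{document}
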